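\documentclass[11pt,a4paper]{article}
\usepackage[margin=3.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\eqdef}{\coloneqq}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\clset}[1]{\mathrm{cl}\{#1\}}
\newcommand{\bd}[2]{\partial_{#1}^{#2}}
\newcommand{\faces}[2]{\Delta_{#1}^{#2}}
\newcommand{\cp}[1]{\mathbin{\#_{#1}}}
\newcommand{\flow}[2]{\mathscr{M}_{#1}#2}
\newcommand{\Mol}[1]{\mathit{Mol}/#1}
\newcommand{\simp}{\mathbf{\Delta}}
\newcommand{\sCat}[1]{\mathsf{sCat}_{#1}}
\newcommand{\fCat}[1]{\mathsf{Cat}^{\mathsf{f}}_{#1}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\face}{\mathsf{d}}
\newcommand{\dege}{\mathsf{s}}
\DeclareMathOperator{\frdim}{frdim}
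\DeclareMathOperator{\Lab}{Lab}
\DeclareMathOperator{\Grid}{Grid}
\DeclareMathOperator{\Map}{Map}

\newtheoremstyle{numbered}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{5pt}
  {\thmnumber{#2}\thmnote{\normalfont\ \ \textsf{(#3)}.}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{numbered}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}
\newtheorem{exm}[thm]{Example}
\setlist{itemsep=0pt,parsep=0pt,topsep=1ex}

\title{The $(\infty,n)$-categorical pasting theorem,\\ one direction at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chanavat's theorem that a directed complex with frame-acyclic molecules presents a polygraph and a homotopy polygraph.
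We adjoin the pasting diagrams to the multisimplicial nerve in order of size.
Each composite diagram is adjoined by filling explicit inner horns in a single simplicial direction, given by its frame dimension.
No poset of subdivisions is needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A freely generated strict higher category has a universal property among strict higher categories, and a pasting theorem asserts that this property persists among weak ones.
In dimension $1$, the reason is that the inclusion of a graph into the nerve of its category of paths is inner anodyne, as one sees by adjoining the paths in order of length.
The purpose of this article is to run the same argument in every dimension.

The freely generated strict $\omega$-categories are the \emph{polygraphs}, which are built by attaching globes along their boundaries.
A polygraph is a \emph{homotopy polygraph} if these attachments remain pushouts of flagged $(\infty,n)$-categories.
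Campion \cite{Cam23} proved this for the polygraphs presented by torsion-free complexes.
Chanavat \cite{Cha26} adapted his method to directed complexes, whose pasting diagrams are shaped like Hadzihasanovic's \emph{molecules} \cite{Had24}.
Writing $\Mol{X}$ for the strict $\omega$-category of pasting diagrams in $X$, the result is the following \cite[Theorem 3.17]{Cha26}, which we prove anew as Theorem \ref{thm:main}.

\begin{thm*}
Let $n \in \nat \cup \set{\omega}$.
If a directed $n$-complex $X$ has frame-acyclic molecules, then its cells exhibit $\Mol{X}$ as a polygraph and as a homotopy polygraph.
\end{thm*}

The existing proof considers all the decompositions of a molecule $U$ at once.
It arranges those shaped like an object of Joyal's category $\Theta$ into a poset, and proves this poset contractible by means of a tower of cocartesian fibrations and Quillen's Theorem A.
An auxiliary simplicial presheaf on $\Theta$, together with a separate proof of the theorem for the objects of $\Theta$, then converts contractibility into the statement about pushouts.

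We replace these steps with one observation about the multisimplicial nerve.
An element of this nerve with composite $U$ is a \emph{grid}: one cuts $U$ into $m_0$ factors for $\cp{0}$, each of these into $m_1$ factors for $\cp{1}$, and so on.
Suppose that $U$ is not a single cell, and let $r$ be its frame dimension, the largest dimension in which two of its maximal cells meet.
Then \emph{the cuts in direction $r$ are independent of all the other cuts}.
Precisely, Proposition \ref{prop:grids} gives a bijection
\[
  \Grid_m(U) \;\cong\; E \times \set{\text{monotone maps } \flow{r}{U} \to \set{1 < \dots < m_r}},
\]
where the set $E$ does not depend on $m_r$, and $\flow{r}{U}$ is an acyclic graph with at least one edge.
We may therefore fix every variable except $m_r$.
What remains is an inclusion of simplicial sets, and it is inner anodyne by an explicit matching of simplices (Lemma \ref{lem:horns}).

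Beyond the basic theory of molecules and of $\Theta$, the proof quotes two results.
One is Hadzihasanovic's combinatorial theorem on the existence of layerings (Theorem \ref{thm:layering}), which \cite{Cha26} also takes as input.
The other is that Segal spaces are local with respect to inner anodyne maps \cite{JT07}.

\subsection*{Related work}

The induction on the size of a pasting diagram comes from \cite{Cam23,Cha26}, and so does the idea of singling out a dimension in which the cells are non-trivially ordered.
In particular, Proposition \ref{prop:labellings} is a version with units of \cite[Proposition 2.18]{Cha26}, and Lemma \ref{lem:edge} is observed in the same article; we prove both.
Lemma \ref{lem:horns} takes over the role of Campion's result on posets of linear preorders \cite[Corollary 3.4]{Cam23}.
Pairing simplices to produce horn fillings is a standard technique, see \cite{Bro92,Mos20}.

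In dimension $2$, Hackney, Ozornova, Riehl and Rovelli \cite{HORR23} already reduce a pasting theorem to a statement about simplicial sets, by working hom by hom.
Ruit \cite{Rui22} proves a multisimplicial pasting theorem for arrangements of boxes, and proposes it as a route to pasting in $(\infty,n)$-categories; we work in the same setting but do not use his theorem.
The passage from $\Theta$ to multisimplicial objects (Proposition \ref{prop:comparison}) is a known part of the comparison of models in \cite{BR20,Hau18}.
We include a direct proof of the part that we need.
Our contribution is Proposition \ref{prop:grids} and the resulting reduction to one simplicial direction.

\subsection*{Organisation of the article}

Section \ref{sec:complexes} fixes the terminology on molecules and directed complexes.
Section \ref{sec:grids} classifies the grids on a frame-acyclic molecule, and involves no homotopy theory.
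Section \ref{sec:pasting} contains the horn-filling lemma, the passage to the multisimplicial nerve, and the proof of the theorem.

\section{Directed complexes and their pasting diagrams}
\label{sec:complexes}

\subsection{Molecules and their decompositions}

The material of this section is taken from \cite{Had24}, for which \cite{HK24} is a concise introduction.
For directed complexes we follow \cite{Cha26}.

\begin{dfn}[Boundaries]
An \emph{oriented graded poset} is a graded poset in which the faces of each element are divided into input and output faces.
Let $U$ be a closed, that is, downward closed, subset and let $k \in \nat$.
We write $\faces{k}{+}U$ for the set of $k$-dimensional elements of $U$ that are not an input face of any element of $U$, and $\faces{k}{-}U$ for the set of those that are not an output face of any element of $U$.
The \emph{boundary} $\bd{k}{\pm}U$ is the closure of the set formed by $\faces{k}{\pm}U$ and the maximal elements of $U$ of dimension $< k$.
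It contains every maximal element of $U$ of dimension $\le k$.

We write $\clset{x}$ for the closure of an element $x$, and $\faces{k}{\pm}x$ for $\faces{k}{\pm}\clset{x}$.
If $\dim x > k$, each $k$-dimensional element of $\clset{x}$ is a face of some element of $\clset{x}$, so
\begin{equation} \label{eq:disjoint}
  \faces{k}{-}x \cap \faces{k}{+}x = \varnothing.
\end{equation}
\end{dfn}

\begin{dfn}[Molecules]
The \emph{molecules} are the oriented graded posets generated from the point by two operations.
The first is the \emph{pasting} $U \cp{k} V$, which is the pushout along an isomorphism $\bd{k}{+}U \cong \bd{k}{-}V$.
The second glues two round molecules of equal dimension along their boundaries and adds a greatest element; its details play no role here.
A molecule with a greatest element is an \emph{atom}.

Molecules are finite, non-empty and connected, and there is at most one isomorphism between any two of them.
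Up to isomorphism, they form a strict $\omega$-category under boundaries and pasting.
The \emph{submolecules} of $U$ are the closed subsets obtained from $U$ by repeatedly passing to a factor of a pasting, units included.
\end{dfn}

\begin{dfn}[Directed complexes]
A \emph{directed complex} $X$ is a presheaf on the category of atoms and embeddings.
Every molecule may be regarded as one.
A \emph{pasting diagram} in $X$ is a morphism $f \colon U \to X$ whose \emph{shape} $U$ is a molecule, and it is a \emph{cell} if $U$ is an atom.
Pasting diagrams, up to isomorphism over $X$, are the arrows of a strict $\omega$-category $\Mol{X}$, in which $f$ has dimension $\dim U$.
Its boundaries are given by restriction and its compositions by pasting.
We write $X_d$ for the set of cells of dimension $d$, and call $X$ a \emph{directed $n$-complex} if $X_d$ is empty for $d > n$.
\end{dfn}

\begin{dfn}[Decomposition]
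A \emph{$k$-decomposition of length $p \geq 1$} of a molecule $U$ is a sequence $(U_1, \dots, U_p)$ of submolecules whose inclusions exhibit $U$ as $U_1 \cp{k} \dots \cp{k} U_p$.
Factors of dimension $\le k$, which are units for $\cp{k}$, are allowed.
For $0 < i < p$, the submolecules $A \eqdef U_1 \cup \dots \cup U_i$ and $B \eqdef U_{i+1} \cup \dots \cup U_p$ satisfy
\begin{equation} \label{eq:cut}
  A \cap B = \bd{k}{+}A = \bd{k}{-}B.
\end{equation}
In particular, $\dim(U_i \cap U_j) \le k$ for $i \neq j$.
\end{dfn}

\begin{rmk} \label{rmk:shape}
Let $f \colon U \to X$ be a pasting diagram.
An equation $f = f_1 \cp{k} \dots \cp{k} f_p$ in $\Mol{X}$ says that $U$ is isomorphic over $X$ to the pasting of the shapes of the $f_i$, and this isomorphism is unique.
Hence restriction of $f$ is a bijection from the $k$-decompositions of $U$ to the factorisations of $f$ for $\cp{k}$, whether or not $f$ is injective.
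\end{rmk}

\subsection{Frame-acyclicity}

\begin{dfn}[Flow graph and frame dimension]
Let $U$ be a molecule and $k \geq -1$.
The vertices of the directed graph $\flow{k}{U}$ are the maximal elements of $U$ of dimension $> k$.
There is an edge $x \to y$ when $k \geq 0$ and $\faces{k}{+}x$ meets $\faces{k}{-}y$.
The \emph{frame dimension} $\frdim U$ is the largest dimension of $\clset{x} \cap \clset{y}$ for distinct maximal elements $x, y$ of $U$, and is $-1$ if $U$ is an atom.
\end{dfn}

\begin{dfn}[Frame-acyclicity]
A molecule $U$ is \emph{frame-acyclic} if $\flow{\frdim V}{V}$ is acyclic for each submolecule $V$ of $U$.
This property passes to submolecules.
A directed complex \emph{has frame-acyclic molecules} if the shapes of all its pasting diagrams are frame-acyclic.
\end{dfn}

For $k > \frdim U$, the graph $\flow{k}{U}$ has no edges, loops being excluded by \eqref{eq:disjoint}.
So if $U$ is frame-acyclic, then $\flow{k}{U}$ is acyclic for every $k \geq \frdim U$.
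The next result, which builds on Steiner's work \cite{Ste93}, says in the language of \cite{Had24} that each $k$-ordering comes from a $k$-layering.

\begin{thm}[{\cite[Proposition 4.3.11 and Corollary 8.1.5]{Had24}}] \label{thm:layering}
Let $U$ be a frame-acyclic molecule and $k \in \nat$ with $\frdim U \le k < \dim U$.
Let $x_1, \dots, x_q$ enumerate the vertices of $\flow{k}{U}$ so that $i < j$ for each edge $x_i \to x_j$.
Then $U$ has a $k$-decomposition $(V_1, \dots, V_q)$ with $x_j \in V_j$ for all $j$.
\end{thm}

\section{Grids on a molecule}
\label{sec:grids}

\subsection{Decompositions as labellings}

\begin{dfn}[Labelling]
Let $M$ be a directed graph and $p \in \nat$.
We write $\Lab_p(M)$ for the set of functions $c$ from the vertices of $M$ to $\set{1, \dots, p}$ such that $c(x) \le c(y)$ for each edge $x \to y$, and call its elements \emph{labellings}.
\end{dfn}

\begin{rmk} \label{rmk:cover}
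Suppose that a molecule $U$ is covered by closed subsets $U_i$ which meet pairwise in dimension $\le k$.
An element $x$ of dimension $> k$ then lies in exactly one $U_i$, and every $y \geq x$ lies in the same one.
Thus $x$ is maximal in $U_i$ if and only if it is maximal in $U$.
\end{rmk}

\begin{lem} \label{lem:forward}
Let $(U_1, \dots, U_p)$ be a $k$-decomposition of a molecule $U$, and let $x \in U_i$ and $y \in U_j$ be vertices of $\flow{k}{U}$ with $i < j$.
Then there is no edge $y \to x$.
If $\clset{x} \cap \clset{y}$ has an element of dimension $k$, there is an edge $x \to y$.
\end{lem}
\begin{proof}
Take $A$ and $B$ as in \eqref{eq:cut}, so that $\clset{x} \subseteq A$ and $\clset{y} \subseteq B$.
Any $k$-dimensional $z \in \clset{x} \cap \clset{y}$ lies in $\faces{k}{+}A \cap \faces{k}{-}B$, hence in $\faces{k}{+}x \cap \faces{k}{-}y$, and gives an edge $x \to y$.
By \eqref{eq:disjoint}, no such $z$ lies in $\faces{k}{-}x$, so there is no edge $y \to x$.
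\end{proof}

\begin{lem} \label{lem:edge}
Let $U$ be a frame-acyclic molecule which is not an atom, and let $r \eqdef \frdim U$.
Then $0 \le r < \dim U$, and $\flow{r}{U}$ has an edge.
\end{lem}
\begin{proof}
As $U$ is connected and has several maximal elements, $r \geq 0$.
Choose distinct maximal elements $x, y$ whose closures meet in dimension $r$.
Both have dimension $> r$.
Theorem \ref{thm:layering} gives an $r$-decomposition which separates them, so they are joined by an edge by Lemma \ref{lem:forward}.
\end{proof}

\begin{prop} \label{prop:labellings}
Let $U$ be a frame-acyclic molecule, $p \geq 1$, and $k \in \nat$ with $k \geq \frdim U$.
Labelling each vertex of $\flow{k}{U}$ by the index of the factor that contains it is a bijection from the $k$-decompositions of $U$ of length $p$ to $\Lab_p(\flow{k}{U})$.
\end{prop}
\begin{proof}
By Remark \ref{rmk:cover} and Lemma \ref{lem:forward}, a decomposition $(U_1, \dots, U_p)$ does determine a labelling $c$.
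The maximal elements of $U_i$ of dimension $> k$ form the set $c^{-1}(i)$, and the others lie in $\bd{k}{-}U_i$.
Therefore
\[
  U_i = \bd{k}{-}U_i \cup \mathrm{cl}\, c^{-1}(i), \qquad \bd{k}{-}U_1 = \bd{k}{-}U, \qquad \bd{k}{-}U_{i+1} = \bd{k}{+}U_i,
\]
so $c$ determines the $U_i$ one after the other.

Conversely, let $c$ be a labelling.
If $\dim U \le k$, the graph is empty and $c$ comes from $(U, \dots, U)$.
Otherwise, list the vertices by increasing label, breaking ties by a topological sort of $\flow{k}{U}$, and apply Theorem \ref{thm:layering}.
Let $U_i$ be the pasting of the consecutive $V_j$ with $c(x_j) = i$, or the unit at that position if there are none.
Then $(U_1, \dots, U_p)$ has labelling $c$.
\end{proof}

\subsection{Coordinates of a grid}

\begin{dfn}[Grid]
Let $m = (m_0, \dots, m_{d-1})$ be a sequence of $d \geq 0$ positive integers.
A \emph{grid of size $m$} in a strict $\omega$-category is a family of arrows $f_i$, its \emph{entries}, indexed by the tuples $i = (i_0, \dots, i_{d-1})$ with $1 \le i_k \le m_k$, which can be composed with $\cp{d-1}$ along the index $i_{d-1}$, then with $\cp{d-2}$ along $i_{d-2}$, and so on down to $i_0$.
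The resulting arrow is the \emph{composite} of the grid.

A \emph{grid of size $m$ on a molecule $U$} is a family $(U_i)$ of submolecules obtained by choosing a $0$-decomposition of $U$ of length $m_0$, then a $1$-decomposition of length $m_1$ of each factor, and so on.
We write $\Grid_m(U)$ for the set of these.
By Remark \ref{rmk:shape}, for every pasting diagram $f \colon U \to X$, restriction of $f$ identifies $\Grid_m(U)$ with the set of grids of size $m$ in $\Mol{X}$ with composite $f$.
\end{dfn}

\begin{dfn}[Coordinates]
Let $g = (U_i)$ be a grid of size $m$ on $U$.
For $k \le d$, taking unions over the indices $i_k, \dots, i_{d-1}$ gives a grid $g_{<k}$ on $U$ of size $m_{<k} \eqdef (m_0, \dots, m_{k-1})$.

If the indices of two entries first differ in position $j$, these entries lie in different factors of a $j$-decomposition, so they meet in dimension $\le j$.
Hence, for $k < d$, all the entries containing a given vertex $x$ of $\flow{k}{U}$ have the same index $i_k$.
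We call it the \emph{$k$-th coordinate} $c_k(x)$ of $x$.
It depends only on $g_{<k+1}$.
\end{dfn}

\begin{prop} \label{prop:grids}
Let $U$ be a frame-acyclic molecule, let $m = (m_0, \dots, m_{d-1})$ be a sequence of positive integers, and let $r \in \nat$ with $\frdim U \le r \le d$.
Then $g \mapsto (g_{<r}, c_r, \dots, c_{d-1})$ is a bijection
\[
  \Grid_m(U) \;\cong\; \Grid_{m_{<r}}(U) \times \prod_{r \le k < d} \Lab_{m_k}(\flow{k}{U}).
\]
\end{prop}
\begin{proof}
Let $r \le k < d$ and fix a grid $(U_i)$ of size $m_{<k}$ on $U$.
By induction, it suffices to show that $c_k$ is a bijection from its refinements of size $m_{<k+1}$ to $\Lab_{m_k}(\flow{k}{U})$.
Such a refinement is a choice of a $k$-decomposition of length $m_k$ of each $U_i$.

The $U_i$ meet pairwise in dimension $< k$.
By Remark \ref{rmk:cover}, the vertex sets of the graphs $\flow{k}{U_i}$ partition that of $\flow{k}{U}$.
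No edge joins two different parts, because the closures of its ends share an element of dimension $k$.
Thus
\[
  \flow{k}{U} = \coprod_i \flow{k}{U_i}.
\]
Moreover $\frdim U_i \le k$: two distinct maximal elements of $U_i$ whose closures met in dimension $> k$ would be maximal in $U$, contradicting $\frdim U \le k$.
So Proposition \ref{prop:labellings} applies to each $U_i$, and identifies the refinements with $\prod_i \Lab_{m_k}(\flow{k}{U_i}) = \Lab_{m_k}(\flow{k}{U})$.
\end{proof}

\begin{exm}
Let $U = (\alpha \cp{1} \alpha') \cp{0} \beta$ be a pasting of three $2$-globes.
Its frame dimension is $1$, and the only edge of $\flow{1}{U}$ is $\alpha \to \alpha'$.
A grid of size $(m_0, m_1)$ on $U$ amounts to a $0$-decomposition into $m_0$ columns, together with a choice of one of $m_1$ rows for each globe, such that $\alpha$ comes no later than $\alpha'$.
The permitted choices of rows do not depend on the columns.
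\end{exm}

\section{The pasting theorem}
\label{sec:pasting}

Throughout this section, $n \in \nat \cup \set{\omega}$.
Presheaves take values in spaces unless we say otherwise, and sets are regarded as discrete spaces.
A presheaf $Z$ \emph{inverts} a morphism $u$ if $\Map(u, Z)$ is an equivalence.
The morphisms that $Z$ inverts are closed under coproducts, cobase change and sequential composition.
We use freely that coproducts, increasing unions, and pushouts along monomorphisms of set-valued presheaves remain colimits among presheaves of spaces.

\subsection{Recollection on flagged \texorpdfstring{$(\infty,n)$}{(infty,n)}-categories}

\begin{dfn}[Thetas]
Let $\sCat{n}$ be the category of strict $n$-categories, and $O^k$ the $k$-globe.
The full subcategory $\Theta_n \subseteq \sCat{n}$ has the following inductive description \cite{Ber07}.
The only object of $\Theta_0$ is the point $[0]$.
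The objects of $\Theta_d$ are the $[p](\theta_1, \dots, \theta_p)$ with $p \geq 0$ and $\theta_j \in \Theta_{d-1}$.
Such a $d$-category has objects $0, \dots, p$, and its hom from $i$ to $j$ is $\theta_{i+1} \times \dots \times \theta_j$ if $i \le j$ and is empty otherwise.
Finally, $\Theta_\omega$ is the union of the $\Theta_d$.
Each theta is canonically an iterated pushout of globes.
\end{dfn}

\begin{dfn}[Flagged $(\infty,n)$-category]
A \emph{flagged $(\infty,n)$-category} \cite{AF18} is a presheaf $Y$ on $\Theta_n$ which inverts the spine inclusions, that is, sends these iterated pushouts of globes to iterated pullbacks.
We write $\fCat{n}$ for the $\infty$-category that they form.
For $0 < n < \omega$, the condition unfolds as follows \cite[Section 2]{Hau18}:
\begin{enumerate}[(S1)]
  \item $Y([p](\theta_1, \dots, \theta_p)) \to Y([1](\theta_1)) \times_{Y([0])} \dots \times_{Y([0])} Y([1](\theta_p))$ is an equivalence for $p \geq 1$;
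  \item $Y([1](-))$ is a flagged $(\infty,n-1)$-category.
\end{enumerate}
The nerve $\N_n C \eqdef \mathrm{Hom}(-, C)$ defines a fully faithful functor $\N_n \colon \sCat{n} \to \fCat{n}$ \cite{Ber02}.
\end{dfn}

\begin{dfn}[Polygraph and homotopy polygraph]
Let $C$ be a strict $n$-category, and write $C_{\le d}$ for its subcategory of arrows of dimension $\le d$, with $C_{\le -1} = \varnothing$.
A family of sets $S_d$ of $d$-dimensional arrows exhibits $C$ as a \emph{polygraph} if, for all finite $d \le n$, the square
\begin{equation} \label{eq:square}
\begin{tikzcd}
  \coprod_{S_d} \partial O^d \arrow[r, hook] \arrow[d] & \coprod_{S_d} O^d \arrow[d] \\
  C_{\le d-1} \arrow[r, hook] & C_{\le d}
\end{tikzcd}
\end{equation}
is a pushout in $\sCat{n}$.
It exhibits $C$ as a \emph{homotopy polygraph} if, in addition, $\N_n$ sends these squares to pushouts in $\fCat{n}$.
Since a fully faithful functor reflects colimits, the second condition implies the first.
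\end{dfn}

\subsection{Filling inner horns}

\begin{dfn}[Faces and degeneracies of a labelling]
Let $c \in \Lab_p(M)$.
For $0 < i < p$, the labelling $\face_i c \in \Lab_{p-1}(M)$ is obtained by lowering all labels $> i$ by one, which merges $i$ and $i+1$.
For $0 \le i \le p$, the labelling $\dege_i c \in \Lab_{p+1}(M)$ is obtained by raising all labels $> i$ by one, which leaves $i+1$ unused.
\end{dfn}

\begin{lem} \label{lem:horns}
Let $M$ be a finite acyclic directed graph with at least one edge, $E$ a set, and $K \subseteq L$ an inclusion of simplicial sets.
Suppose given bijections $L_p \setminus K_p \cong E \times \Lab_p(M)$ for all $p \in \nat$, such that
\begin{enumerate}[(a)]
  \item $\face_i(e, c) = (e, \face_i c)$ for $0 < i < p$, and $\dege_i(e, c) = (e, \dege_i c)$ for $0 \le i \le p$;
  \item if $c$ is surjective, then $\face_0(e, c)$ and $\face_p(e, c)$ lie in $K$.
\end{enumerate}
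Then $K \incl L$ is inner anodyne.
\end{lem}
\begin{proof}
By (a), the non-degenerate simplices outside $K$ are the $(e, c)$ with $c$ surjective.
Following edges backwards, we find a vertex $v$ of $M$ with an outgoing edge and no incoming edge.
Call a non-degenerate simplex $(e, c)$ \emph{upper} if $v$ is the only vertex with label $c(v)$, and \emph{lower} otherwise.
The \emph{rank} of an upper $p$-simplex is the pair $(p, c(v))$.

Let $\sigma$ be upper of rank $(p, i)$.
Since $v$ has an outgoing edge, $0 < i < p$, and $\face_i \sigma$ is lower.
The assignment $\sigma \mapsto \face_i \sigma$ is a bijection from upper to lower simplices.
Its inverse raises by one the label of each vertex $x \neq v$ with $c(x) \geq c(v)$, which gives a labelling because $v$ has no incoming edge.

Consider the other faces $\face_j \sigma$.
\begin{itemize}
  \item If $j = 0$ or $j = p$, the face lies in $K$ by (b).
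  \item If $0 < j < p$ and $j \neq i-1, i$, the face is upper of dimension $p - 1$.
  \item If $0 < j = i - 1$, the face is lower, and is paired with an upper simplex of rank $(p, i-1)$.
\end{itemize}
Now adjoin the pairs $(\sigma, \face_i \sigma)$ to $K$ in lexicographic order of rank.
When the rank $(p, i)$ is reached, the simplices $\sigma$ and $\face_i \sigma$ are new, and all the other faces of $\sigma$ are present.
So this step is a cobase change of a coproduct of copies of the inner horn inclusion $\Lambda^i[p] \incl \Delta[p]$.
\end{proof}

\begin{exm} \label{exm:graph}
Let $L$ be the nerve of the free category on a graph, and let $L^{\ell} \subseteq L$ consist of the simplices whose composite is a path of length $\le \ell$.
For $\ell \geq 2$, the lemma applies to $L^{\ell-1} \subseteq L^{\ell}$, with $E$ the set of paths of length $\ell$ and $M$ the graph $1 \to \dots \to \ell$.
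We recover the classical fact that the inclusion of the graph $L^1$ into $L$ is inner anodyne.
\end{exm}

We write $\simp$ for the simplex category.

\begin{lem} \label{lem:pointwise}
Let $\mathscr{A}$ be a small category, and $K \subseteq L$ set-valued presheaves on $\simp \times \mathscr{A}$ such that $K(-, a) \incl L(-, a)$ is inner anodyne for each object $a$.
If $Z$ is a presheaf such that each $Z(-, a)$ is a Segal space, then $Z$ inverts $K \incl L$.
\end{lem}
\begin{proof}
Segal spaces invert inner anodyne maps \cite[Proposition 3.4]{JT07}, so the localisation of simplicial spaces onto Segal spaces sends these maps to equivalences.
Applying this localisation at each $a$ gives a left adjoint to the inclusion of the presheaves that are Segal in the first variable.
It sends $K \incl L$ to a pointwise equivalence, hence to an equivalence.
\end{proof}

In particular, the horn fillings for different objects $a$ need not be compatible.

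\subsection{The multisimplicial nerve}

\begin{dfn}[Multisimplicial nerve] \label{dfn:nerve}
For $d > 0$, let $w \colon \simp \times \Theta_{d-1} \to \Theta_d$ be the functor $([p], \theta) \mapsto [p](\theta, \dots, \theta)$, where morphisms of $\simp$ act on homs by diagonals.
Define $\delta_d \colon \simp^d \to \Theta_d$ by $\delta_0 \eqdef \mathrm{id}$ and $\delta_d \eqdef w \circ (\mathrm{id} \times \delta_{d-1})$.
The \emph{multisimplicial nerve} of a strict $d$-category $C$ is the set-valued presheaf $\G C \eqdef \delta_d^* \N_d C$ on $\simp^d$.

Let $m = (m_0, \dots, m_{d-1})$.
If some $m_k$ is zero, then $\delta_d(m)$ has dimension $< d$, so $\G C(m) = \G C_{\le d-1}(m)$.
Otherwise, $\G C(m)$ is the set of grids of size $m$ in $C$.
In direction $r$, an inner face composes adjacent entries with $\cp{r}$, a degeneracy inserts units for $\cp{r}$, and, when $m_r \geq 2$, an outer face deletes the entries with $i_r = 1$ or those with $i_r = m_r$.
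By interchange, the composite of a grid is $h_1 \cp{r} \dots \cp{r} h_{m_r}$, where $h_j$ is the composite of the entries with $i_r = j$.
So inner faces and degeneracies preserve the composite, and outer faces replace it with a factor.
\end{dfn}

The reader who knows the comparison of \cite{BR20,Hau18} may skip the next proof.

\begin{prop} \label{prop:comparison}
Let $d \in \nat$ and let $Y$ be a flagged $(\infty,d)$-category.
Then $\delta_d^* Y$ is a Segal space in each variable, and $\Map(P, Y) \to \Map(\delta_d^* P, \delta_d^* Y)$ is an equivalence for every presheaf $P$ on $\Theta_d$.
\end{prop}
\begin{proof}
We argue by induction on $d$, the case $d = 0$ being trivial.
By (S1), each $w^*Y(-, \theta)$ is a Segal space.
By (S1) and (S2), each $w^*Y([p], -)$ is a flagged $(\infty,d-1)$-category, being a limit of copies of $Y([1](-))$ and of a constant presheaf.
The first claim follows by induction.
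The second claim says that the unit $Y \to \delta_{d*}\delta_d^* Y$ is an equivalence.
The corresponding unit for $\mathrm{id} \times \delta_{d-1}$ is computed separately at each $[p]$, so it is an equivalence at $w^*Y$ by induction.
It remains to show that
\[
  \Map(P, Y) \to \Map(w^*P, w^*Y)
\]
is an equivalence for all $P$.
The presheaves $P$ for which this holds are closed under colimits, so it suffices to treat representables, which we identify with objects.

It holds for $P = [0]$, since $w^*P$ is represented by $([0], [0])$.

For $P = [1](\theta)$, the canonical map $([1], \theta) \to w^*P$ is the cobase change of two copies of $([0], \theta) \to ([0], [0])$ along the inclusion of the two endpoints.
As $w([0], -)$ is constant, $w^*Y$ inverts it.
Both sides are thereby identified with $Y([1](\theta))$.

For $P = [p](\theta_1, \dots, \theta_p)$ with $p \geq 2$, let $P' \subseteq P$ be the union of the $[1](\theta_j)$, glued end to end along copies of $[0]$.
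The claim holds for $P'$ by the previous cases, and $Y$ inverts $P' \incl P$ by (S1).
For each $\theta$, the simplicial set $w^*P'(-, \theta)$ is the graph with vertices $0, \dots, p$ and with $\mathrm{Hom}(\theta, \theta_j)$ as set of edges from $j-1$ to $j$, while $w^*P(-, \theta)$ is the nerve of the free category on this graph.
So $w^*Y$ inverts $w^*P' \incl w^*P$ by Example \ref{exm:graph} and Lemma \ref{lem:pointwise}, and the claim holds for $P$.
\end{proof}

\begin{cor} \label{cor:criterion}
Let $d \le n$ be finite, and consider a commutative square of strict $d$-categories.
Suppose that $\Map(\G(-), Z)$ sends it to a pullback for every presheaf $Z$ on $\simp^d$ which is a Segal space in each variable.
Then $\N_n$ sends it to a pushout in $\fCat{n}$.
\end{cor}
\begin{proof}
The inclusion $j \colon \Theta_d \incl \Theta_n$ has a left adjoint $\tau$, which collapses the arrows of dimension $> d$ to units.
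We have $\tau^* \dashv j^*$, and $\N_n C = \tau^* \N_d C$ for every strict $d$-category $C$.
If $Y$ is in $\fCat{n}$, then $j^*Y$ is in $\fCat{d}$, and, naturally in $C$,
\[
  \Map(\N_n C, Y) \simeq \Map(\N_d C, j^*Y) \simeq \Map(\G C, \delta_d^* j^* Y).
\]
We apply the hypothesis to $Z \eqdef \delta_d^* j^* Y$.
\end{proof}

\subsection{Proof of the pasting theorem}

\begin{thm} \label{thm:main}
Let $X$ be a directed $n$-complex with frame-acyclic molecules.
Then the sets $X_d$ exhibit $\Mol{X}$ as a polygraph and as a homotopy polygraph.
\end{thm}
\begin{proof}
Fix a finite $d \le n$ and a presheaf $Z$ on $\simp^d$ which is a Segal space in each variable.
By Corollary \ref{cor:criterion}, it suffices to show that $\Map(\G(-), Z)$ sends the square \eqref{eq:square}, for $C \eqdef \Mol{X}$ and $S_d \eqdef X_d$, to a pullback.

For a $d$-dimensional pasting diagram $f$, let $\langle f \rangle$ be the set of grids in $\G C_{\le d}$, of all sizes, with composite $f$.
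These sets partition the complement of $\G C_{\le d-1}$ in $\G C_{\le d}$.
For $s \in \nat$, let $F_s$ be the union of $\G C_{\le d-1}$ and of those $\langle f \rangle$ for which $f$ is a cell or has a shape with at most $s$ elements.
A proper factor of a molecule has fewer elements, and a proper factor of an atom has lower dimension.
By \ref{dfn:nerve}, the $F_s$ are therefore subpresheaves, and
\[
  \G C_{\le d-1} \subseteq F_0 \subseteq F_1 \subseteq \dots, \qquad \bigcup_s F_s = \G C_{\le d}.
\]
We show that $F_0$ is the pushout of $\G C_{\le d-1} \leftarrow \G(\coprod \partial O^d) \incl \G(\coprod O^d)$, and that $Z$ inverts each $F_{s-1} \incl F_s$.
Together, these two claims prove the theorem.

\medskip\noindent\emph{The cells.}
Let $f \colon U \to X$ be a cell of dimension $d$.
For $k < d$, the graph $\flow{k}{U}$ is a single vertex.
By Proposition \ref{prop:grids} with $r = 0$, a grid of a given size with composite $f$ is specified by the position of its unique $d$-dimensional entry, and every position occurs.
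The same is true of the grids in $O^d$ whose composite is the top arrow, the globe being a special case of a frame-acyclic atom.
These are exactly the elements of $\G O^d$ outside $\G \partial O^d$.
The functor $O^d \to C_{\le d}$ classifying $f$ preserves the position, so it maps these elements bijectively onto $\langle f \rangle$.
Since $\G$ preserves coproducts, $F_0$ is the stated pushout.

\medskip\noindent\emph{The composite diagrams.}
Let $s \geq 1$.
The inclusion $F_{s-1} \incl F_s$ is a cobase change of the coproduct of the inclusions of presheaves
\begin{equation} \label{eq:step}
  F_{s-1} \incl F_{s-1} \cup \langle f \rangle,
\end{equation}
where $f \colon U \to X$ ranges over the $d$-dimensional pasting diagrams such that $U$ has $s$ elements and is not an atom.
It suffices to show that $Z$ inverts each of these.

Fix such an $f$, and let $r \eqdef \frdim U$ and $M \eqdef \flow{r}{U}$.
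The graph $M$ is acyclic.
By Lemma \ref{lem:edge}, it has an edge and $0 \le r < d$.
Fixing $m_k$ for all $k \neq r$ turns \eqref{eq:step} into an inclusion of simplicial sets $K \subseteq L$.
By Lemma \ref{lem:pointwise}, we only need to show that it is inner anodyne.
If one of the fixed $m_k$ is zero, then $K = L$.
Otherwise, Proposition \ref{prop:grids} gives
\[
  L_p \setminus K_p \;\cong\; E \times \Lab_p(M), \qquad E \eqdef \Grid_{m_{<r}}(U) \times \prod_{r < k < d} \Lab_{m_k}(\flow{k}{U}),
\]
where both sides are empty for $p = 0$.
We check the two conditions of Lemma \ref{lem:horns} for a grid $g$ on $U$ with $m_r = p$.

(a) An inner face takes unions of entries whose indices differ only in position $r$.
A degeneracy inserts $r$-boundaries of neighbouring entries, and these contain no element of dimension $> r$.
Neither operation changes $g_{<r}$ or the coordinates $c_k$ for $k > r$.
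They change $c_r$ into $\face_i c_r$ and $\dege_i c_r$ respectively.

(b) If $p = 1$, the outer faces of $g$ lie in $\G C_{\le d-1}$.
Let $p \geq 2$ and let $c_r$ be surjective.
The composite of $\face_0 g$ is the restriction of $f$ to the factor of $U$ formed by the entries with $i_r \geq 2$.
This factor omits any vertex of $M$ with label $1$, so it has fewer than $s$ elements, and $\face_0 g$ lies in $F_{s-1}$.
The same argument with the label $p$ applies to $\face_p g$.

By Lemma \ref{lem:horns}, $K \incl L$ is inner anodyne.
\end{proof}

\subsection{Applications}

The theorem is also stated in \cite[Theorem 3.15]{Cha26} with atoms in place of globes.
That form follows at once.
For an atom $U$, we write $\partial U$ for the complement of its greatest element.

\begin{cor} \label{cor:atoms}
Let $X$ be a directed $n$-complex with frame-acyclic molecules, let $d \in \nat$, and write $U_x$ for the shape of $x \in X_d$.
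Then $\N_n$ sends the right-hand square of
\[
\begin{tikzcd}
  \coprod_{x} \partial O^d \arrow[r] \arrow[d, hook] & \coprod_{x} \Mol{\partial U_x} \arrow[r] \arrow[d, hook] & (\Mol{X})_{\le d-1} \arrow[d, hook] \\
  \coprod_{x} O^d \arrow[r] & \coprod_{x} \Mol{U_x} \arrow[r] & (\Mol{X})_{\le d}
\end{tikzcd}
\]
to a pushout in $\fCat{n}$.
\end{cor}
\begin{proof}
There is nothing to prove if $d > n$.
The directed complex $X' \eqdef \coprod_x U_x$ maps to $X$, so it has frame-acyclic molecules, and $\Mol{X'} = \coprod_x \Mol{U_x}$ because molecules are connected.
Theorem \ref{thm:main}, applied to $X'$ and to $X$, shows that the left-hand square and the outer rectangle are sent to pushouts.
Hence so is the right-hand square.
\end{proof}

\begin{comm}
The applications given in \cite{Cha26}, to semi-simplicial sets, regular $3$-polygraphs and the Gray product, use the pasting theorem only through the statements of Theorem \ref{thm:main} and Corollary \ref{cor:atoms}.
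They therefore no longer depend on the contractibility of the poset of subdivisions.
\end{comm}

\end{document}
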